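\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ity}{\infty}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}

\begin{document}

\title[Betti bounds via the gradient map]
{Betti bounds of polynomials via the gradient map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Siersma and Tib\u ar on polynomials
$f:\bC^n\to\bC$ of degree $d$ whose general fibre has top Betti number close to
$(d-1)^n$. This Betti number is at most the degree of the gradient map of $f$.
When that degree is large, B\'ezout's theorem leaves room for only one curve of
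singularities, which must be an affine line of Morse transversal type.
\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

Consider a polynomial $f:\bC^n\to\bC$ of degree $d$, with $n,d\ge 2$. All but
finitely many of its fibres are smooth and diffeomorphic to one manifold, the
\emph{general fibre}. We write $b_{n-1}(f)$ for the $(n-1)$th Betti number of this
manifold. Siersma and Tib\u ar \cite{ST} showed that the singularities of $f$ are
severely restricted when the \emph{top Betti defect}
\[
 \Delta_{n-1}(f):=(d-1)^n-b_{n-1}(f)
\]
is small. The purpose of this note is to prove their result by counting the points
in a general fibre of the gradient map $\nabla f=(\partial_1f,\dots,\partial_nf)$.

Some notation is needed for the statement. Let $x_1,\dots,x_n,z$ be homogeneous
coordinates on $\bP^n$, let $H^\ity=\{z=0\}$, and let $f_d$ be the leading form of
$f$. Put
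\[
 \Sing f=\{\nabla f=0\}\subset\bC^n,\qquad
 \Sigma_f^\ity=\{\nabla f_d=0\}\subset H^\ity .
\]
One calls $f$ \emph{general-at-infinity} if $\Sigma_f^\ity=\emptyset$. A line in
$\Sing f$ has \emph{generic Morse transversal type} if, at its general point, the
restriction of $f$ to a transverse hyperplane has a nondegenerate critical point.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{t:main}
For a polynomial $f:\bC^n\to\bC$ of degree $d\ge2$ the following hold.
\begin{enumerate}
\item One has $\Delta_{n-1}(f)\ge0$, with equality exactly when $f$ is
general-at-infinity.
\item If $d\ge3$ and $0<\Delta_{n-1}(f)\le d-1$, then $\Sigma_f^\ity$ and $\Sing f$
are finite.
\item If $d\ge3$ and $d\le\Delta_{n-1}(f)<2d-2$, then $\Sigma_f^\ity$ is finite and
$\Sing f$ has at most one component of positive dimension. Such a component is a
line, transverse to $H^\ity$ and of generic Morse transversal type.
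\end{enumerate}
\end{theorem}

This wording differs from that of \cite{ST} in two places: we exclude $d=2$ in (b),
and in (c) we allow isolated critical points besides the line. Both adjustments are
necessary, by Examples \ref{ex:1} and \ref{ex:2} below.

The proof in \cite{ST} lowers the dimension of the singular loci by successive
deformations and then applies the L\^e--Yomdin formulas. To rule out a line in
$\Sigma_f^\ity$, it develops a formula for the Euler characteristic of projective
hypersurfaces with one-dimensional singular locus, and combines it with the
deformation theory of line singularities. Maxim and Messina \cite{MM} have recently
recovered the inequality in (a) by sheaf-theoretic methods. We know of no other
proof of (b) and (c).

We use none of these tools. Broughton's theorem on tame polynomials \cite{Br} gives
$b_{n-1}(f)\le\deg\nabla f$, and then (a) and (c) follow from B\'ezout's theorem.
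For (b) one has to gain one more unit when $\Sing f$ contains a line, and the
Lefschetz hyperplane theorem provides it. We keep two ideas of Siersma and
Tib\u ar, and give the arguments for both: the semi-continuity of the top Betti
number \cite{ST-ex}, and the Euler characteristic count for isolated singularities
in \cite[Proposition 2.4 and Example 1.4]{ST}. For complements of projective
hypersurfaces, Betti numbers were related to the gradient map by Dimca and Papadima
\cite{DP}, and Huh \cite{Hu} used that relation to bound them by mixed volumes.

The same inequality gives the second theorem of \cite{ST}, without its hypotheses
on $\Sing f$ and on the transversal type. We prove it in \S\ref{s:line}. It is not
used in the proof of Theorem \ref{t:main}.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{ST}}]\label{t:line}
If $\Sigma_f^\ity$ contains a projective line, then
$\Delta_{n-1}(f)\ge2(n-1)(d-2)+1$.
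\end{theorem}

Here are the two examples which account for our wording of Theorem \ref{t:main}.

\begin{example}\label{ex:1}
The general fibre of $f=x_1^2$ is a pair of parallel hyperplanes, so
$\Delta_{n-1}(f)=1=d-1$. Since $\Sing f$ is a hyperplane, (b) is false for $d=2$.
In this degree the defect is $0$ or $1$, and (a) determines it.
\end{example}

\begin{example}\label{ex:2}
For $f=x^2(x^2+y^2-1)$, the set $\Sing f$ consists of the line $\{x=0\}$ and the
two points $(\pm1/\sqrt2,0)$. Setting $u=xy$ identifies a general fibre with
$\{u^2=t+x^2-x^4,\ x\ne0\}$, a curve of genus one with four punctures. So
$\Delta_1(f)=9-5=4$, which is in the range of (c).
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on deformations and the gradient map}\label{s:prel}

We begin with the semi-continuity property of \cite[Proposition 2.1]{ST-ex}.

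\begin{lemma}\label{l:semi}
If $g$ has degree $d$ and its coefficients are close enough to those of $f$, then
$b_{n-1}(f)\le b_{n-1}(g)$.
\end{lemma}

\begin{proof}
Let $X=f^{-1}(t)$ be a general fibre. Choose a closed ball $B$, with boundary
transverse to $X$, so large that $H_{n-1}(X\cap B)\to H_{n-1}(X)$ is onto. For
$(g,s)$ close to $(f,t)$ and $Y=g^{-1}(s)$, Ehresmann's theorem shows that
$Y\cap B$ is diffeomorphic to $X\cap B$. Given $g$, we take $s$ such that $Y$ is a
general fibre of $g$.

After moving $B$ slightly, the squared distance from its centre is a proper Morse
function on $Y$. By Andreotti and Frankel \cite{AF}, its indices are at most
$\dim_\bC Y=n-1$. Hence $H_n(Y,Y\cap B)=0$, and
\[
 b_{n-1}(X)\le b_{n-1}(X\cap B)=b_{n-1}(Y\cap B)\le b_{n-1}(Y). \qedhere
\]
\end{proof}

A polynomial $g$ is \emph{tame} if $\|\nabla g\|$ is bounded away from $0$ outside
some compact set. Broughton's theorem \cite{Br} states that \emph{the general fibre
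of a tame polynomial on $\bC^n$ is homotopy equivalent to a bouquet of $\mu$
spheres of dimension $n-1$, where $\mu$ is the sum of the Milnor numbers of its
critical points}.

Like any polynomial map $\bC^n\to\bC^n$, the map $\nabla f$ is a finite unramified
covering over a nonempty Zariski open set $U\subset\bC^n$. Let $N=\deg\nabla f$ be
the number of sheets, with $N=0$ if $\nabla f$ is not dominant. It does not depend
on the linear coordinates.

\begin{proposition}\label{p:grad}
Every polynomial $f$ of degree $d\ge2$ satisfies $b_{n-1}(f)\le N$.
\end{proposition}

\begin{proof}
For $v\in U$, the polynomial $g=f-\sum v_ix_i$ has exactly $N$ critical points, all
nondegenerate. It is tame, because the preimage under $\nabla f$ of a small closed
ball centred at $v$ is compact. Thus $b_{n-1}(g)=N$. Now take $v$ close to $0$ and
apply Lemma \ref{l:semi}.
\end{proof}

\subsection*{B\'ezout's inequality}
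From now on $e:=d-1$. For an algebraic set $Z\subset\bP^n$ with irreducible
components $Z_j$, put $w(Z)=\sum_je^{\dim Z_j}\deg Z_j$. We use the following
standard inequality, cf.\ \cite[\S12.3]{Fu}:
\begin{equation}\label{eq:bez}
 w(Z)\le e^n\quad\text{if $Z$ is the common zero set of forms of degree $e$.}
\end{equation}
To see it, start from $w(\bP^n)=e^n$ and impose the equations one at a time. At
each step a component either stays, or disappears, or is replaced by varieties of
dimension one less whose total degree is at most $e$ times its own. So $w$ never
increases.

We shall apply \eqref{eq:bez} to the forms
\[
 P_i=z^e\bigl((\partial_if)(x/z)-v_i\bigr),\qquad i=1,\dots,n,
\]
where $v\in U$. Let $S=(\nabla f)^{-1}(v)$, a set of $N$ points of $\bC^n$. Since
$P_i\equiv\partial_if_d$ modulo $z$, we have
\begin{equation}\label{eq:zeros}
 \{P_1=\dots=P_n=0\}=S\sqcup\Sigma_f^\ity .
\end{equation}

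%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials with curves of singularities}\label{s:curves}

We drop the last equation in \eqref{eq:zeros} and consider
\[
 C=\{P_1=\dots=P_{n-1}=0\}\subset\bP^n .
\]
The next lemma holds for every $v\in U$ and in \emph{every} system of linear
coordinates, so we shall be free to adapt the coordinates to $f$.

\begin{lemma}\label{l:residual}
Let $d\ge3$ and $\Delta_{n-1}(f)<2d-2$. Then $C$ contains at most one closed
irreducible subvariety of positive dimension which is disjoint from $S$. Such a
subvariety is a line, and $dP_1,\dots,dP_{n-1}$ are linearly independent at its
general point.
\end{lemma}

\begin{proof}
All components of $C$ have dimension at least $1$. Let $\Gamma$ be the union of
those which meet $S$. The points of $S$ are isolated in $C\cap\{P_n=0\}$, so the
components of $\Gamma$ are curves on which $P_n$ does not vanish identically. By
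B\'ezout's theorem and Proposition \ref{p:grad},
\[
 e\deg\Gamma\ge N\ge b_{n-1}(f)>e^n-2e .
\]
Hence $\deg\Gamma\ge e^{n-1}-1$. By \eqref{eq:bez}, the other components of $C$
contribute at most $e$ to $w(C)$. As $e\ge2$, either there is no other component,
or there is exactly one and it is a line $L$.

A subvariety as in the statement cannot lie in $\Gamma$, so it equals $L$. In that
case $C=\Gamma\cup L$ is a complete intersection curve, of degree $e^{n-1}$ when
counted with multiplicities. So $L$ has multiplicity one, which means that the
differentials of the equations are independent at its general point.
\end{proof}

\begin{proposition}\label{p:small}
Let $d\ge3$ and $\Delta_{n-1}(f)<2d-2$. Then $\Sigma_f^\ity$ is finite and
$\Sing f$ has at most one component of positive dimension. Such a component is a
line of generic Morse transversal type.
\end{proposition}

\begin{proof}
Suppose that $\Sigma_f^\ity$ is infinite. It lies in $C\setminus S$, so it contains
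a line $L$ by Lemma \ref{l:residual}. Moreover $n\ge3$, since
$\Sigma_f^\ity\ne H^\ity$. Choose coordinates with $L=\{z=x_3=\dots=x_n=0\}$, and
let $J=(x_3,\dots,x_n)$. The form $f_d$ is singular along $L$, that is,
$f_d\in J^2$. Then $\partial_1f_d$ and $\partial_2f_d$ are also in $J^2$, so that
\[
 P_1,P_2\in J^2+(z).
\]
Along $L$, both $dP_1$ and $dP_2$ are therefore multiples of $dz$. As $n-1\ge2$,
this contradicts Lemma \ref{l:residual} in the new coordinates.

Next take a nonzero $v\in U$, and choose coordinates in which the linear form
$\sum v_ix_i$ becomes $x_n$. Now $v=(0,\dots,0,1)$, and the affine equations of $C$
are $\partial_1f=\dots=\partial_{n-1}f=0$. So the closure of $\Sing f$ lies in
$C\setminus S$. By Lemma \ref{l:residual} it has at most one component of positive
dimension, a line at whose general point the Hessian of $f$ has rank at least
$n-1$. The direction of the line is in the kernel of the Hessian. Hence the Hessian
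is nondegenerate on every transverse hyperplane.
\end{proof}

It remains to estimate the defect caused by an affine line of critical points. We
need two classical facts.

The first is the Lefschetz theorem for quasi-projective varieties \cite{HL},
\cite[Part II, \S5.1]{GM}: \emph{if $X\subset\bP^M$ is a smooth, connected, locally
closed subvariety of dimension $n$ and $H$ is a general hyperplane, then
$H_j(X\cap H)\cong H_j(X)$ for $j\le n-2$.}

The second, see \cite[Ch.~5, \S4]{Di}, compares a hypersurface $V\subset\bP^m$
having isolated singularities with a smooth hypersurface $V'$ of the same degree:
\begin{equation}\label{eq:chi}
 \chi(V)=\chi(V')+(-1)^m\sum_{p\in\Sing V}\mu_p(V).
\end{equation}
This also holds for $m=1$, where a root of multiplicity $k$ has Milnor number
$k-1$.

\begin{proposition}\label{p:affine}
If $d\ge3$ and $\Sing f$ contains a line $L$, then $\Delta_{n-1}(f)\ge d$.
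\end{proposition}

\begin{proof}
After an affine change of coordinates and the subtraction of a constant, $L$ is
defined by the ideal $I=(x_1,\dots,x_{n-1})$, and $f$ belongs to the vector space
$W$ of polynomials of degree at most $d$ in $I^2$. By Lemma \ref{l:semi} it is
enough to prove the inequality for a general $g\in W$. Let $G=g^{-1}(t)$, with
$t\neq0$ general.

The monomials in $W$ define a map $\bC^n\setminus L\to\bC^M\subset\bP^M$. Since
$d\ge3$, they include $x_i^2$ and $x_i^2x_j$ for all $i<n$ and $j\le n$. On
$\{x_i\ne0\}$ every coordinate $x_j$ is recovered as the quotient of these two, so
the map is a locally closed embedding. The fibre $G$ misses $L$ and is a general
hyperplane section of the image. Now $\bC^n\setminus L$ is homotopy equivalent to a
sphere of dimension $2n-3\ge n-1$, so the Lefschetz theorem gives
$\tilde H_j(G)=0$ for $j\le n-2$. As $G$ is affine of dimension $n-1$, it follows
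that
\[
 \chi(G)=1+(-1)^{n-1}b_{n-1}(g).
\]

The forms of degree $d$ in $W$ have a single common zero in $H^\ity$, the point $p$
at infinity of $L$. By Bertini's theorem $\Sigma_g^\ity=\{p\}$, so both
$\overline G$ and $V=\overline G\cap H^\ity=\{g_d=0\}$ are smooth away from $p$. We
apply \eqref{eq:chi} to both terms of $\chi(G)=\chi(\overline G)-\chi(V)$. For
smooth hypersurfaces this difference equals $1+(-1)^{n-1}e^n$, as one sees from the
tame polynomial $\sum x_i^d$. Comparing the two expressions for $\chi(G)$ gives
\[
 \Delta_{n-1}(g)=\mu_p(\overline G)+\mu_p(V).
\]
Here $\mu_p(V)\ge1$. In the chart $x_n=1$, the equation of $\overline G$ is
$h-tz^d=0$ with $h\in(x_1,\dots,x_{n-1})^2$. Its Jacobian ideal is contained in
$(x_1,\dots,x_{n-1},z^{d-1})$, and so $\mu_p(\overline G)\ge d-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{t:main}}\label{s:proof}

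\subsection{Proof of part (a)}
By \eqref{eq:bez} and \eqref{eq:zeros} we have $N+w(\Sigma_f^\ity)\le e^n$.
Proposition \ref{p:grad} then gives
\[
 \Delta_{n-1}(f)\ge w(\Sigma_f^\ity).
\]
So the defect is nonnegative, and it is positive if $\Sigma_f^\ity\ne\emptyset$. If
$\Sigma_f^\ity=\emptyset$, then $\|\nabla f(x)\|\ge c\|x\|^e$ for some $c>0$ and all
large $x$, so $f$ is tame. The equations $\partial_if=0$ have no common solution at
infinity, so the Milnor numbers of $f$ add up to $e^n$ by B\'ezout's theorem.
Broughton's theorem gives $b_{n-1}(f)=e^n$.

\subsection{Proof of parts (b) and (c)}
In both cases $\Delta_{n-1}(f)<2d-2$, and Proposition \ref{p:small} applies. This
proves (c), since the closure of an affine line is always transverse to $H^\ity$.
In case (b) we have $\Delta_{n-1}(f)<d$, so Proposition \ref{p:affine} excludes the
line. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
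\section{Polynomials with a line of tangencies at infinity}\label{s:line}

For Theorem \ref{t:line} we count the points of $S$ with Bernstein's theorem
\cite{Be}: \emph{a system of $n$ equations whose exponents lie in $n$ given lattice
polytopes has at most as many isolated solutions in $(\bC^*)^n$ as the normalised
mixed volume of these polytopes, with equality for general coefficients}. Recall
that the mixed volume is symmetric, and additive in each argument under Minkowski
sums.

\subsection*{Proof of Theorem \ref{t:line}}
The case $d=2$ follows from Theorem \ref{t:main}(a), so let $e\ge2$. As in the
proof of Proposition \ref{p:small}, we have $n\ge3$ and may assume
$f_d\in(x_3,\dots,x_n)^2$. Let $A$, $K$ and $Q$ be the convex hulls of the
exponents of
\[
 \{1,x_1,\dots,x_n\},\qquad\{1,x_3,\dots,x_n\},\qquad
 \{1,x_1,x_2,x_3^2,\dots,x_n^2\},
\]
respectively. The exponents of $\partial_if-v_i$ lie in $(e-2)A+Q$ for $i=1,2$, and
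in $(e-1)A+K$ for $i\ge3$. For general $v$ the set $S$ lies in $(\bC^*)^n$, since
the image of the coordinate hyperplanes under $\nabla f$ has dimension less than
$n$. Therefore
\begin{equation}\label{eq:mixed}
 N\le\sum_{j=0}^{n-2}\sum_{k=0}^2\binom{n-2}{j}\binom2k
 (e-1)^{n-2-j}(e-2)^{2-k}\,m_{j,k},
\end{equation}
where $m_{j,k}$ counts the solutions in $(\bC^*)^n$ of a general system with $j$
equations of type $K$, $k$ of type $Q$ and $n-j-k$ of type $A$.

B\'ezout's theorem gives $m_{j,k}\le2^k$, and with $2^k$ in place of $m_{j,k}$ the
sum \eqref{eq:mixed} equals $e^n$. Three of these bounds can be improved. If
$j=n-2$, the equations of type $K$ determine $x_3,\dots,x_n$, and the two others
become linear. So $m_{n-2,1}\le1$ and $m_{n-2,2}\le1$. If $j=n-3$ and $k=2$, the
equations of type $K$ confine $(x_3,\dots,x_n)$ to a line. The quadratic parts of
the two equations of type $Q$ become proportional, so one of them can be replaced
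by a linear equation, and $m_{n-3,2}\le2$. By Proposition \ref{p:grad},
\[
 \Delta_{n-1}(f)\ge e^n-N\ge2(e-2)+3+2(n-2)(e-1)=2(n-1)(d-2)+1 .
\]
This proves the theorem. \qed

\end{document}
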